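# The extension degree needed to represent a direct sum of uniform $q$-matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfarano, Jurrius, Neri and Zullo proved that every direct sum of uniform $q$-matroids is representable over some $\mathbb F_{q^m}$. Their degree $m$ is at least the product of the heights of the summands. We show that a sum of rank $k$ and height $n$ is representable for every $m\ge k(n-k)$ if $q\ge3$, and for every $m\ge k(n-k)+2$ if $q=2$. We also prove a lower bound, which shows that $k(n-k)$ is optimal for all $2\le k\le n-2$. For an individual sum, we determine the least degree up to a constant factor whenever $k/n$ is bounded away from $0$ and $1$ or no summand dominates, and exactly for an infinite family. Finally, we show that adding a uniform summand to any representable $q$-matroid preserves representability, and that every transversal $q$-matroid is representable.

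## 1. Introduction

Fix a prime power $q$. Let $U_{a,b}$ be the uniform $q$-matroid of rank $a$ on $\mathbb F_q^b$. Throughout,
$$M=U_{k_1,n_1}\oplus\cdots\oplus U_{k_t,n_t},\qquad t\ge2,\quad 1\le k_i<n_i,\tag{1}$$
with the summands ordered so that $n_1=\max_i n_i$. Summands with $k_i\in\{0,n_i\}$ do not affect representability [1, Remark 2.1].

Put $r_i=n_i-k_i$, $k=\sum k_i$, $n=\sum n_i$ and $r=n-k$. For $I\subseteq[t]$, let $k_I,r_I,n_I$ be the corresponding sums over $I$. For a representable $q$-matroid $N$, let $\mu(N)$ be the least $m$ such that $N$ is $\mathbb F_{q^m}$-representable.

### Previous results

Gluesing-Luerssen and Jany [7] showed that a direct sum of representable $q$-matroids need not be representable. They also showed that $U_{1,2}\oplus U_{1,2}$ is $\mathbb F_{q^m}$-representable exactly when $m\ge4$.

The main theorem of Alfarano, Jurrius, Neri and Zullo [1, Theorem 3.3] says that $M$ is $\mathbb F_{q^m}$-representable when
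$$m=m_1\cdots m_t,\qquad m_i\ge n_i,\qquad m_1,\dots,m_t\text{ pairwise coprime}.$$
When all $k_i=1$, they prove $\mu(M)\ge 2n_1$. For two summands of rank one they give further sufficient conditions, among them $m\ge n_1n_2$, and $m$ even with $m\ge2n_1$. They leave open the problem of finding the smallest field.

Borello, Polverino and Zullo [2] obtain further cases by duality, as well as some bounds on the minimum degree. I have seen only excerpts of that part of [2], so I do not claim that every special case of Theorem B below is new.

Saaltink [13] proved that a transversal $q$-matroid is representable if the subspaces in its presentation are spanned by subsets of one basis. Fulcher [4] used this to give another proof that $M$ is representable.

I know of no earlier general upper bound on $\mu(M)$ that is polynomial in $n$.

### New results

**Theorem A.** *The $q$-matroid $M$ is $\mathbb F_{q^m}$-representable whenever*
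$$q^m\ \ge\ \frac{1}{(q-1)^{t-1}}\binom nk_q .$$
*In particular, it is $\mathbb F_{q^m}$-representable for every $m\ge k(n-k)$ if $q\ge3$, and for every $m\ge k(n-k)+2$ if $q=2$.*

**Theorem B.** *For every partition $[t]=I\sqcup J$ into nonempty sets,*
$$\mu(M)\ge (k_I+1)(r_J+1).$$

The sum $U_{k-1,k}\oplus U_{1,n-k}$ has rank $k$ and height $n$, and by Theorem B it requires $m\ge k(n-k)$. Together with Theorem A, this gives an exact threshold.

**Corollary C.** *Let $q\ge3$ and $2\le k\le n-2$. All sums (1) of rank $k$ and height $n$ are $\mathbb F_{q^m}$-representable if and only if $m\ge k(n-k)$. For $q=2$, the condition $m\ge k(n-k)$ is necessary and $m\ge k(n-k)+2$ is sufficient.*

The next theorem gives the order of magnitude of $\mu(M)$ for individual sums. Its constants do not depend on $q$ or $t$.

**Theorem D.**

1. *For every $M$,*
$$\tfrac18\min(k,r)\,(n-n_1)<\mu(M)\le (n-n_1)\max(n_1,\,n-n_1).$$
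*Hence, if $\varepsilon\le k/n\le1-\varepsilon$, then $\frac{\varepsilon}{8}\,n(n-n_1)<\mu(M)<n(n-n_1)$.*
2. *If $k_i\le\theta k$ for all $i$, or $r_i\le\theta r$ for all $i$, then*
$$\tfrac{1-\theta}{4}\,kr<\mu(M)\le kr+2.$$

The last two theorems go beyond sums of uniform $q$-matroids.

**Theorem E.** *Let $N$ be any $\mathbb F_{q^d}$-representable $q$-matroid of rank $c$, and let $1\le a<b$.*

1. *$N\oplus U_{a,b}$ is $\mathbb F_{q^{ds}}$-representable for every $s\ge b$.*
2. *If $d\ge b$, it is also $\mathbb F_{q^{ds}}$-representable for every $s\ge a+c$.*
3. *If $d=b$ and $N$ has a circuit of dimension $c+1$, then $\mu(N\oplus U_{1,b})=(c+1)b$.*

*In particular, for every $q$,*
$$\mu(U_{c,h}\oplus U_{1,b})=(c+1)b\quad(1\le c<h\le b),\qquad \mu(M\oplus U_{1,b})=(k+1)b\quad(b\ge kr+2).$$

Iterating part 1 gives the main theorem of [1] without its coprimality hypothesis.

**Theorem F.** *Every transversal $q$-matroid of rank $k$ and height $n$ is $\mathbb F_{q^m}$-representable whenever $q^m>\binom nk_q$. This holds for all $m\ge k(n-k)+2$.*

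The table compares some cases for $q\ge3$. For $q=2$, add $2$ to the new upper bounds.

| $q$-matroid | From [1] | This paper |
|---|---|---|
| $U_{2,4}^{\oplus3}$ | $\mu\le140$ | $15\le\mu\le36$ |
| $U_{1,2}^{\oplus t}$ | $4\le\mu\le$ product of the first $t$ primes | $\lfloor (t+2)^2/4\rfloor\le\mu\le t^2$ |
| $U_{1,n_1}\oplus U_{1,n_2}$ | every $m\ge n_1n_2$ works | every $m\ge 2(n_1+n_2)-4$ works |

## 2. Preliminaries

We use the standard terminology of $q$-matroids [1, 9]. In particular, a $q$-matroid is determined by its independent spaces, subspaces of independent spaces are independent, and every independent space lies in a basis. Here a *basis of a $q$-matroid* is a maximal independent subspace.

**Representations.** For a field $K\supseteq\mathbb F_q$, write $V_K=V\otimes_{\mathbb F_q}K$. Linear maps and their scalar extensions are denoted by the same letter. An $\mathbb F_q$-linear map $g:E\to K^c$ defines a $q$-matroid rank function
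$$\rho_g(V)=\dim_K\langle g(V)\rangle_K=\dim_K g(V_K).$$
This function does not change if $K$ is enlarged. We say that $g$ represents $(E,\rho)$ over $K$ if $\rho_g=\rho$. We may then take $c=\rho(E)$. In coordinates, this is the usual definition by a matrix.

**Unions and direct sums.** Following Ceria and Jurrius [3], the union of two $q$-matroids on $E$ has rank function
$$(\rho_1\vee\rho_2)(V)=\min_{X\le V}\big(\dim V-\dim X+\rho_1(X)+\rho_2(X)\big).$$
The direct sum of $(E_1,\rho_1)$ and $(E_2,\rho_2)$ is the union, on $E_1\oplus E_2$, of the rank functions $V\mapsto\rho_i(\pi_iV)$, where $\pi_i$ is the projection onto $E_i$. Its restriction to $E_i$ has rank function $\rho_i$. A subspace $V$ is independent in it if and only if
$$\dim X\le\rho_1(\pi_1X)+\rho_2(\pi_2X)\quad\text{for all }X\le V.\tag{2}$$
The direct sum is commutative and associative [6].

For linear maps $g_1,g_2$ on $E$ and subspaces $X\le V$, we have $\rho_{(g_1,g_2)}(V)\le\dim V-\dim X+\rho_{g_1}(X)+\rho_{g_2}(X)$. Therefore
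$$\rho_{g_1}\le\rho_1\ \text{ and }\ \rho_{g_2}\le\rho_2\quad\Longrightarrow\quad\rho_{(g_1,g_2)}\le\rho_1\vee\rho_2.\tag{3}$$

For the sum (1), put $E_i=\mathbb F_q^{n_i}$, $E_J=\bigoplus_{j\in J}E_j$ and $E=E_{[t]}$. The $q$-matroid $M$ has rank $k$, and by [1, Theorem 2.2],
$$V\le E\text{ is independent in }M\iff\dim(V\cap E_J)\le k_J\ \text{ for all }J\subseteq[t].\tag{4}$$
This also holds, trivially, for a single summand.

**Moore maps.** Let $K\subseteq L$ be finite fields with $|K|=Q$. If $x_1,\dots,x_\ell\in L$ are $K$-independent, the square matrix $(x_i^{Q^j})$, with $1\le i\le \ell$ and $0\le j<\ell$, is invertible [10, Lemma 3.51]. Hence the $K$-linear map
$$\Phi^{L/K}_a:L\to L^a,\qquad x\mapsto(x,x^Q,\dots,x^{Q^{a-1}})$$
satisfies
$$\dim_L\langle\Phi_a^{L/K}(Y)\rangle_L=\min(a,\dim_KY)\quad\text{for every $K$-subspace }Y\le L.\tag{5}$$
In particular, $U_{a,b}$ is $\mathbb F_{q^d}$-representable for all $d\ge b$. These representations are the Gabidulin codes [5].

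**Lemma 2.1.** *Consider fewer than $|L|$ nonzero polynomials over a finite field $L$, each of degree at most one in each variable. There is a point with coordinates in $L$ at which none of them vanishes.*

*Proof.* Their product is nonzero and has degree less than $|L|$ in each variable. Such a polynomial is not the zero function. ∎

We also need the estimates
$$\binom nk_q<2q^{k(n-k)}\quad(q\ge3),\qquad \binom nk_2<4\cdot2^{k(n-k)}.\tag{6}$$
They follow from $\binom nk_q<q^{k(n-k)}/\prod_{j\ge1}(1-q^{-j})$. For $q\ge3$ the product is at least $1-\sum_{j\ge1}q^{-j}\ge\frac12$. For $q=2$ it is at least $\frac12(1-\sum_{j\ge2}2^{-j})=\frac14$.

## 3. The lower bound

The obstruction applies to arbitrary summands.

**Proposition 3.1.** *Let $N_i=(E_i,\rho_i)$, $i=1,2$, be $q$-matroids. Suppose that $N_1$ has a circuit $C$ of dimension $a$, and that $N_2$ has a flat $H$ of rank $\rho_2(E_2)-1$ and codimension $b$. If $N_1\oplus N_2$ is $\mathbb F_{q^m}$-representable, then $m\ge ab$.*

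*Proof.* Let $g$ represent $N_1\oplus N_2$ over $L=\mathbb F_{q^m}$, and suppose that $m<ab$. Choose an $\mathbb F_q$-basis $u_1,\dots,u_a$ of $C$. Since $C$ is dependent, there are $\lambda_1,\dots,\lambda_a\in L$, not all zero, with $\sum_j\lambda_jg(u_j)=0$.

Let $Y$ be a complement of $H$ in $E_2$. Consider the $\mathbb F_q$-linear map
$$Y^a\longrightarrow\langle g(E_2)\rangle_L/\langle g(H)\rangle_L,\qquad(y_1,\dots,y_a)\longmapsto\sum_j\lambda_jg(y_j).$$
Over $\mathbb F_q$, its domain has dimension $ab$ and its codomain has dimension $m$. So its kernel contains some $(y_1,\dots,y_a)\ne0$. After renumbering, $y_1\ne0$.

Let $T$ be a maximal independent subspace of $H$, so that $\langle g(T)\rangle_L=\langle g(H)\rangle_L$. Since $H$ is a flat and $y_1\notin H$, we have $g(y_1)\notin\langle g(T)\rangle_L$. Thus $T\oplus\langle y_1\rangle$ is independent. Put
$$V=\langle u_1+y_1,\dots,u_a+y_a\rangle\oplus T.$$
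This space has dimension $a+\dim T$. It is dependent, because $\sum_j\lambda_jg(u_j+y_j)\in\langle g(T)\rangle_L$.

We obtain a contradiction by checking (2) for $V$. Let $X\le V$ and $X_0=X\cap T$. The kernel of $\pi_1$ on $V$ is $T$, so $\dim X=\dim\pi_1X+\dim X_0$.

If $\pi_1X\ne C$, then $\pi_1X$ is a proper subspace of a circuit, hence independent. Also $\pi_2X$ contains the independent space $X_0$. So the inequality in (2) holds.

If $\pi_1X=C$, then $X$ contains $u_1+y_1+z$ for some $z\in T$. Hence $\pi_2X$ contains $X_0\oplus\langle y_1+z\rangle$, a subspace of the independent space $T\oplus\langle y_1\rangle$. Therefore
$$\rho_1(\pi_1X)+\rho_2(\pi_2X)\ge(a-1)+(\dim X_0+1)=\dim X.$$

So $V$ is independent, a contradiction. ∎

**Lemma 3.2.** *A sum as in (1), with $t=1$ allowed, has a circuit of dimension $k+1$. It also has a flat of rank $k-1$ and codimension $r+1$.*

*Proof.* Choose $C_i\le E_i$ of dimension $k_i+1$ and a nonzero linear form $f_i$ on $C_i$. Put
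$$C=\Big\{\sum_i c_i:\ c_i\in C_i,\ f_1(c_1)=\dots=f_t(c_t)\Big\}.$$
Then $\dim C=k+1$. For $J\ne[t]$, the space $C\cap E_J=\bigoplus_{j\in J}\ker f_j$ has dimension $k_J$. By (4), $C$ is dependent and all its proper subspaces are independent.

Next choose $B_i\le E_i$ of dimension $k_i$ and a nonzero linear form $f_i'$ on $B_i$. Put
$$H=\Big\{\sum_i b_i:\ b_i\in B_i,\ \sum_if_i'(b_i)=0\Big\}.$$
Then $\dim(H\cap E_J)=k_J-1$ for every nonempty $J$. Adding one vector to $H$ raises each of these dimensions by at most one. By (4), $H+\langle y\rangle$ is independent for every $y\in E$. So $H$ is a flat whose rank and dimension both equal $k-1$. ∎

*Proof of Theorem B.* Let $N_1$ and $N_2$ be the sums of the summands indexed by $I$ and by $J$. By Lemma 3.2, Proposition 3.1 applies with $a=k_I+1$ and $b=r_J+1$. ∎

## 4. Adding a uniform summand

**Lemma 4.1.** *Let $\mathbb F_q\subseteq K\subseteq L$ be finite fields. Let $g:E\to K^c$ and $\pi:E\to F$ be $\mathbb F_q$-linear maps, and let $\psi:F_K\to L^a$ be $K$-linear. Put $\tau(X)=\min(a,\dim\pi X)$. Suppose that $V\le E$ satisfies*
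$$\dim_L\langle \psi(Y)\rangle_L=\min(a,\dim_KY)\quad\text{for all $K$-subspaces }Y\le(\pi V)_K.\tag{7}$$
*Then $\rho_{(g,\psi\pi)}(V)=(\rho_g\vee\tau)(V)$.*

*Proof.* Since $\rho_{\psi\pi}\le\tau$, the inequality $\le$ follows from (3).

Put $V_0=V\cap\ker\pi$ and $A=\ker(g|_{V_K})$. The kernel of $\pi$ on $A$ is $\ker(g|_{(V_0)_K})$. Hence
$$\dim_K\pi A=\big(\dim V-\rho_g(V)\big)-\big(\dim V_0-\rho_g(V_0)\big).$$
The kernel of $g$ on $V_L$ is $A\otimes_KL$, and $\psi\pi$ maps this kernel onto $\langle \psi(\pi A)\rangle_L$. By (7),
$$\begin{aligned}\rho_{(g,\psi\pi)}(V)&=\rho_g(V)+\min(a,\dim_K\pi A)\\&=\min\big\{\rho_g(V)+a,\ \dim V-\dim V_0+\rho_g(V_0)\big\}.\end{aligned}$$
Both terms are at least $(\rho_g\vee\tau)(V)$, as one sees by taking $X=V$ and $X=V_0$ in the definition of the union. ∎

*Proof of Theorem E.* Let $K=\mathbb F_{q^d}$, $L=\mathbb F_{q^{ds}}$ and $F=\mathbb F_q^b$. Let $g_0:E_0\to K^c$ represent $N$. On $E_0\oplus F$, let $g$ be the first projection followed by $g_0$, and let $\pi$ be the second projection. Then $\rho_g\vee\tau$ is the rank function of $N\oplus U_{a,b}$.

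*Part 1.* Since $s\ge b$, there is a $K$-linear injection $\varphi:F_K\to L$. By (5), the map $\psi=\Phi_a^{L/K}\varphi$ satisfies (7) for every $V$. So $(g,\psi\pi)$ represents $N\oplus U_{a,b}$.

*Part 2.* Embed $F$ in $K$ and apply $\Phi_{a+c}^{K/\mathbb F_q}$. Extend the resulting map $K$-linearly to $F_K\to K^{a+c}$, and follow it by a $K$-linear injection $K^{a+c}\to L$. Call the composite $\varphi$. By (5), $\varphi$ is injective on $X_K$ whenever $X\le F$ and $\dim X\le a+c$.

Thus $\psi=\Phi_a^{L/K}\varphi$ satisfies (7) whenever $\dim V\le a+c$. So $\rho_{(g,\psi\pi)}$ and $\rho_g\vee\tau$ agree on all such $V$. Both rank functions are bounded by $a+c$. They therefore have the same independent spaces, and are equal.

*Part 3.* Part 2 with $a=1$ gives $\mu(N\oplus U_{1,b})\le(c+1)b$. The zero space is a flat of $U_{1,b}$ of rank $0$ and codimension $b$, so Proposition 3.1 gives the reverse inequality.

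For the two displayed special cases, the circuit is supplied by Lemma 3.2. Representability over $\mathbb F_{q^b}$ follows from (5) for $U_{c,h}$, and from Theorem A for $M$. The proof of Theorem A below uses only part 1. ∎

For $a=c=1$, the construction in part 2 specializes to that of [11, Corollary 4.7]. Composing a Moore map with an inner code is also a familiar device for maximally recoverable codes [8].

Call a $k\times n$ matrix *block diagonal* if it has the form $\operatorname{diag}(G_1,\dots,G_t)$ with $G_i$ of size $k_i\times n_i$. Iterating the construction in part 1 gives the following.

**Corollary 4.2.** *Let the $k_1\times n_1$ matrix $G_1$ represent $U_{k_1,n_1}$ over a finite field $K$. Over some finite extension of $K$, the sum $M$ has a block diagonal representation with first block $G_1$.*

## 5. Proof of Theorem A

We specialize a matrix of indeterminates, as in the classical representation of transversal matroids [12]. The scaling action in Lemma 5.1 supplies the saving needed to reach the exact threshold.

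Let $Z=\operatorname{diag}(Z_1,\dots,Z_t)$ be block diagonal, with distinct indeterminates as the entries of its blocks. For a $k$-dimensional subspace $V\le E$, let $B_V$ be an $n\times k$ matrix over $\mathbb F_q$ whose columns span $V$. Put
$$P_V=\det(ZB_V).$$
This polynomial is well defined up to a factor in $\mathbb F_q^*$. Each indeterminate occurs in only one row of $ZB_V$, so $P_V$ has degree at most one in each variable.

Suppose that $V$ is dependent in $M$. By (4), $\dim(V\cap E_J)>k_J$ for some $J$, so $\rho_G(V)<\dim V$ for every block diagonal $G$. Since every independent space lies in a basis, it follows that
$$\text{a block diagonal $G$ represents $M$}\iff P_V(G)\ne0\text{ for every basis $V$ of $M$}.\tag{8}$$
By Corollary 4.2 such a $G$ exists. Hence $P_V\ne0$ if and only if $V$ is a basis of $M$.

Call two bases of $M$ *equivalent* if their polynomials are proportional.

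**Lemma 5.1.** *Every equivalence class contains at least $(q-1)^{t-1}$ bases.*

*Proof.* The algebra $R=\mathbb F_q^t$ acts on $E$, with $\lambda=(\lambda_1,\dots,\lambda_t)$ acting on $E_i$ as the scalar $\lambda_i$. For a unit $\lambda$,
$$\det(Z\lambda B_V)=\Big(\prod_i\lambda_i^{k_i}\Big)P_V.$$
So each class is a union of $R^*$-orbits.

Let $R(V)=\{\lambda\in R:\lambda V\subseteq V\}$. This is a subalgebra containing the constants $\mathbb F_q\cdot1$. In a given class, choose $V$ with $\dim R(V)$ minimal. We show that $R(V)=\mathbb F_q\cdot1$. The orbit of $V$ then has $(q-1)^{t-1}$ elements, as required.

Suppose that $R(V)$ contains a nonconstant $\lambda$. By Lagrange interpolation, some polynomial in $\lambda$ is the indicator vector $e_I$ of a nonempty proper subset $I\subset[t]$. So $e_I\in R(V)$. With $J=[t]\setminus I$, this gives $V=V_I\oplus V_J$, where $V_I=V\cap E_I$ and $V_J=V\cap E_J$. By (4), $\dim V_I=k_I$ and $\dim V_J=k_J$.

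Since $k_I\ge1$ and $k_J<n_J$, there is a linear map $f:V_I\to E_J$ with $f(V_I)\not\subseteq V_J$. Put
$$V'=\{v+f(v):v\in V_I\}\oplus V_J.$$
Group the rows and columns according to $I$ and $J$. For the natural choices of $B_V$ and $B_{V'}$, the matrix $ZB_{V'}$ is then block triangular, with the same two square diagonal blocks as $ZB_V$. So $P_{V'}=P_V$, and $V'$ is a basis in the same class.

Every element of $R(V')$ preserves $e_IV'=V_I$ and $V'\cap E_J=V_J$. Hence $R(V')\subseteq R(V)$. But $e_I\notin R(V')$, since otherwise $f(V_I)\subseteq V'\cap E_J=V_J$. This contradicts the minimality of $\dim R(V)$. ∎

Since $k\ge k_1+1$, some $k$-dimensional subspace of $E$ contains a $(k_1+1)$-dimensional subspace of $E_1$, and is therefore not a basis. So $M$ has fewer than $\binom nk_q$ bases. By Lemma 5.1, there are fewer than $\binom nk_q/(q-1)^{t-1}$ classes.

Suppose that $q^m$ is at least this number. Apply Lemma 2.1 over $\mathbb F_{q^m}$ to one polynomial from each class. By (8), the resulting matrix represents $M$. The last sentence of Theorem A follows from (6), because $(q-1)^{t-1}\ge2$ when $q\ge3$. ∎

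## 6. The order of magnitude of $\mu(M)$

When one summand is much larger than the others, $k(n-k)$ can be far above $\mu(M)$. In that case we represent the large summand by a Gabidulin code over a subfield. Many of the conditions in (8) then coincide.

**Proposition 6.1.** *Put $n'=n-n_1$. Then $M$ is $\mathbb F_{q^{ds}}$-representable whenever $d\ge\max(n_1,n')$ and $s\ge n'$.*

*Proof.* Put $Q=q^d$, $K=\mathbb F_Q$, $L=\mathbb F_{Q^s}$ and $k'=k-k_1$. Let $E'=E_2\oplus\dots\oplus E_t=\mathbb F_q^{n'}$, and let $\pi':E\to E'$ be the projection. Choose an $\mathbb F_q$-linear injection $\iota:E_1\to K$. By (5), the map $G_1=\Phi_{k_1}^{K/\mathbb F_q}\iota$ represents $U_{k_1,n_1}$.

For a basis $V$ of $M$, define
$$A_V=\ker(G_1\pi_1|_{V_K}),\qquad W_V=\pi'(A_V)\le K^{n'}.$$

*Step 1: it suffices to show that there are fewer than $Q^{n'}$ distinct spaces $W_V$.*

By Corollary 4.2, $M$ has a block diagonal representation $\operatorname{diag}(G_1,G^\circ)$ over some extension $K^\circ$ of $K$. It maps $V_{K^\circ}$ bijectively onto $(K^\circ)^k$. Hence $\dim_KA_V=k'$, and $G^\circ\pi'$ is injective on $A_V\otimes_KK^\circ$. In particular, $\pi'$ is injective on $A_V$, and $\dim_KW_V=k'$.

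For each space $W$ of the form $W_V$, let $B_W$ be an $n'\times k'$ matrix over $K$ whose columns span $W$. Put
$$D_W=\det\big(\operatorname{diag}(Z_2,\dots,Z_t)\,B_W\big).$$
This polynomial over $K$ has degree at most one in each variable. It is nonzero, because $D_W(G^\circ)\ne0$.

If there are fewer than $Q^{n'}\le|L|$ such spaces, Lemma 2.1 gives a matrix $G'=\operatorname{diag}(G_2,\dots,G_t)$ over $L$ at which no $D_W$ vanishes. For each basis $V$, the map $G'\pi'$ is then injective on $A_V\otimes_KL$, which is the kernel of $G_1\pi_1$ on $V_L$. So $\operatorname{diag}(G_1,G')$ is injective on $V_L$. By (8), it represents $M$.

*Step 2: the form of $W_V$.*

This step uses Gabidulin's argument that the dual of a Gabidulin code is a Gabidulin code [5]. For a vector $x$ over $K$ and $\alpha\in\mathbb Z$, let $x^{[\alpha]}$ be obtained by applying the $\alpha$-th power of the automorphism $z\mapsto z^q$ to each coordinate.

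Put $V_0=V\cap E'$, $e=\dim V_0$ and $j=k'-e$. By (4), $j\ge0$. Let $v_1,\dots,v_\ell$ be an $\mathbb F_q$-basis of a complement of $V_0$ in $V$, so that $\ell=k_1+j$. The elements $x_i=\iota(\pi_1v_i)$ of $K$ are $\mathbb F_q$-independent. With $x=(x_1,\dots,x_\ell)$, any $\ell$ consecutive vectors $x^{[\alpha]}$ therefore form a basis of $K^\ell$. We have
$$A_V=(V_0)_K\oplus\Big\{\sum_iu_iv_i:u\in S\Big\},\qquad S=\{u\in K^\ell:u\cdot x^{[\alpha]}=0\text{ for }0\le\alpha<k_1\},$$
and $\dim_KS=j$. If $j=0$, then $W_V=(V_0)_K$.

Suppose that $j\ge1$. Choose a nonzero $u\in K^\ell$ satisfying the $\ell-1$ equations
$$u\cdot x^{[\alpha]}=0\qquad(-(j-1)\le\alpha\le k_1-1).$$
Then $u\cdot x^{[k_1]}\ne0$. The identity $u^{[\beta]}\cdot x^{[\alpha]}=(u\cdot x^{[\alpha-\beta]})^{q^\beta}$ shows that $u,u^{[1]},\dots,u^{[j-1]}$ lie in $S$. It also shows that, for $0\le\alpha,\beta<j$, the product $u^{[\beta]}\cdot x^{[k_1+\alpha]}$ is zero if $\alpha<\beta$ and nonzero if $\alpha=\beta$. These $j$ vectors are therefore independent, and they form a basis of $S$.

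Put $w=\sum_iu_i\pi'(v_i)$. The vectors $\pi'(v_i)$ have coordinates in $\mathbb F_q$, so
$$W_V=(V_0)_K+\langle w,w^{[1]},\dots,w^{[j-1]}\rangle_K.$$
The space $(V_0)_K$ is stable under $y\mapsto y^{[1]}$. Since $\dim_KW_V=k'>e$, it follows that $w\notin(V_0)_K$. It also follows that $W_V$ is determined by $V_0$ and the line spanned by $w$ in $K^{n'}/(V_0)_K$.

*Step 3: counting.*

Fix $e\in\{0,\dots,k'\}$. There are at most $q^{n'e}\le Q^e$ choices of $V_0$. For each of them, Step 2 leaves at most $Q^{n'-e}/(Q-1)$ choices of $W_V$. This includes the case $e=k'$, where there is one choice and $n'>k'$. So the number of spaces $W_V$ is at most
$$\frac{k'+1}{Q-1}\,Q^{n'}.$$
Since $n'\ge2$, we have $k'+1\le n'<2^{n'}-1\le Q-1$. The number is therefore less than $Q^{n'}$. ∎

*Proof of Theorem D.* The upper bounds follow from Proposition 6.1 and Theorem A. For the lower bounds, write $\mu=\mu(M)$. Theorem B gives
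$$k_I\,r_{[t]\setminus I}<\mu\qquad\text{for every }I\subseteq[t],\tag{9}$$
where the cases $I=\emptyset$ and $I=[t]$ are trivial.

*Part 1.* Assign the summands one at a time to two sets $I$ and $J$, always choosing a set of currently smallest total height. Then $|n_I-n_J|\le n_1$, so $\min(n_I,n_J)\ge(n-n_1)/2$. The array
$$\begin{pmatrix}k_I&r_I\\k_J&r_J\end{pmatrix}$$
has row sums $n_I,n_J$ and column sums $k,r$. Permute its rows and columns to write it as $\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}$, with $\alpha$ a largest entry. By (9), $\alpha\delta<\mu$ and $\beta\gamma<\mu$. Hence
$$\min(k,r)\,\frac{n-n_1}{2}\le(\beta+\delta)(\gamma+\delta)\le\beta\gamma+3\alpha\delta<4\mu.$$

*Part 2.* Averaging (9) over all $I\subseteq[t]$ gives
$$\mu>\frac14\sum_{i\ne j}k_ir_j=\frac14\Big(kr-\sum_ik_ir_i\Big).$$
Either hypothesis implies $\sum_ik_ir_i\le\theta kr$. ∎

## 7. Transversal $q$-matroids

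Saaltink [13, Corollary 16] proved that a $q$-matroid is transversal if and only if it is a union of $q$-matroids of rank one. A $q$-matroid of rank one on $E$ with loop space $X$ has rank function $V\mapsto\min(1,\dim\pi V)$, where $\pi:E\to E/X$ is the quotient map.

*Proof of Theorem F.* Let $N=(E,\tau_1\vee\dots\vee\tau_p)$ have rank $k$ and height $n$, where $\tau_i$ has rank one and loop space $X_i$.

Start from the zero map and apply Lemma 4.1 successively, with $a=1$ and $F=E/X_i$. At each step, let $\psi$ be a $K$-linear injection of $F_K$ into a sufficiently large finite extension of the current field $K$, so that (7) holds for all $V$. This gives a representation $G^\circ$ of $N$ with $p$ rows, whose $i$-th row vanishes on $X_i$.

Let $Z$ be the $p\times n$ matrix whose $i$-th row is a linear combination, with new indeterminate coefficients, of an $\mathbb F_q$-basis of the annihilator of $X_i$. Then $G^\circ$ is a specialization of $Z$. So for each basis $V$ of $N$, some $k\times k$ minor of $ZB_V$ is a nonzero polynomial. This minor has degree at most one in each variable.

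There are at most $\binom nk_q<q^m$ bases. By Lemma 2.1, $Z$ has a specialization $G$ over $\mathbb F_{q^m}$ for which every basis of $N$ is independent. Repeated use of (3) gives $\rho_G\le\tau_1\vee\dots\vee\tau_p$, so every dependent space of $N$ is dependent for $G$. Thus $G$ represents $N$. The last sentence of the theorem follows from (6). ∎

## 8. What remains open

For $q=2$, Corollary C leaves the two degrees $k(n-k)$ and $k(n-k)+1$ undecided.

We have not determined $\mu(M)$ exactly for every individual sum. Theorems A, B and D determine its order of magnitude except when a single summand carries almost all of both $k$ and $r$ and, in addition, $k/n$ tends to $0$ or $1$. For example, for $U_{h,h^2}\oplus U_{1,h}$ our lower bound has order $h^2$ and our upper bound has order $h^3$.
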